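\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Weyl metrisability from one linear identity]{Weyl metrisability of projective surfaces\\ from one linear identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mettler proved that a conformal structure on an oriented projective surface is preserved by a connection in the projective class if and only if it is a holomorphic curve in the twistor space. We prove this in a few lines from the definitions, using the fact that an endomorphism of a complex line is a scalar. The argument also gives the connection explicitly and shows that it is unique. We then prove that such curves exist locally by an elementary iteration with Fourier series, and recover the classification of Weyl connections on the sphere whose geodesics are the great circles.
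\end{abstract}

\maketitle

\section{Introduction}

All objects are smooth. A \emph{projective structure} $[\nabla]$ on a surface $M$ is a class of torsion-free connections with the same unparametrised geodesics. By Weyl's classical description \cite{Weyl}, the class of $\nabla$ consists of the connections
\begin{equation}\label{eq:proj}
\nabla^\eps_XY=\nabla_XY+\eps(X)Y+\eps(Y)X,\qquad \eps\in\Omega^1(M).
\end{equation}
A torsion-free connection is a \emph{Weyl connection} if its parallel transport preserves a Riemannian conformal structure $[g]$. Conformal structures are the sections of the bundle $Z\to M$ of conformal inner products. If $M$ is oriented, $[\nabla]$ induces a complex structure $\J$ on $Z$, due to Dubois-Violette \cite{DV} and O'Brian--Rawnsley \cite{OR}. We recall its definition in \S\ref{sec:main}.

The following is the main theorem of \cite{M1} (Theorem 3 there).

\begin{theorem}[Mettler]\label{thm:main}
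A conformal structure $[g]$ on an oriented projective surface $(M,[\nabla])$ is preserved by a connection in $[\nabla]$ if and only if $[g]:M\to Z$ is a holomorphic curve. This connection is then unique.
\end{theorem}

Mettler drew two consequences.

\begin{corollary}\label{cor:local}
Every torsion-free connection on a surface is locally projectively equivalent to a Weyl connection.
\end{corollary}

\begin{corollary}\label{cor:sphere}
The Weyl connections on $S^2$ whose geodesics are the great circles correspond bijectively to the smooth conics in $\CP^2$ without real points.
\end{corollary}

\subsection*{Earlier proofs}
The proof of Theorem~\ref{thm:main} in \cite{M1} uses Cartan's projective connection and isothermal coordinates to translate both conditions into an exterior differential system. It then glues locally defined Weyl connections.

The shortest proof I know in the literature is Mettler's later one \cite[Proposition 2.8(i)]{M4}. It starts from a decomposition theorem, proved in \cite{M3} and by Mettler--Paternain \cite[\S3]{MP}: given $[g]$, the projective class has a unique representative $D+\varphi$, where $D$ is a Weyl connection for $[g]$ and $\varphi$ is trace-free and totally symmetric with respect to $[g]$. One then expresses $D$ through a Levi-Civita connection and computes on the conformal frame bundle that $[g]$ is holomorphic exactly when $\varphi=0$.

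For Corollary~\ref{cor:local}, these papers use either the Newlander--Nirenberg theorem \cite{M1,M4} or the local solvability of determined nonlinear elliptic systems \cite{M1}.

\subsection*{What is new}
The three statements are Mettler's. This note contributes two simpler proofs.
\begin{enumerate}
\item Theorem~\ref{thm:main} is proved from the definitions by a single tensor identity, \eqref{eq:key} below. The proof needs no decomposition theorem, Levi-Civita connection, principal bundle, coordinates or gluing. It gives the Weyl connection by the formula \eqref{eq:formula}. The whole argument is in \S\ref{sec:main}.
\item Corollary~\ref{cor:local} is proved in \S\ref{sec:local} without citing any existence or regularity theorem for partial differential equations. The same iteration proves that $\J$ is integrable.
\end{enumerate}
For completeness, \S\ref{sec:sphere} gives a shortened version of the argument of \cite{Br,M1} for Corollary~\ref{cor:sphere}. The appendix checks that the usual definition of $\J$, which we use, agrees with its description by Cartan's connection in \cite{M1}.

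The ingredients of \S\ref{sec:main} have precedents. Criterion \eqref{eq:hol} is standard in twistor theory; compare \cite{Al}. The effect of a change of connection on the twistor space is computed in \cite{BR,M4} to show that $\J$ is projectively invariant. A related normalisation of Cartan's bundle along a holomorphic curve occurs in \cite[\S3.1]{M2}, where Theorem~\ref{thm:main} is taken as known, and there is an analogous circle of ideas in quaternionic geometry \cite{AMP}. The point of our proof is that, on a surface, the formula behind projective invariance already gives the whole theorem.

\section{Proof of the main theorem}\label{sec:main}

\subsection*{Definitions}
A conformal inner product on an oriented plane is the same thing as its rotation by $+90^\circ$. So we identify $Z$ with the bundle of endomorphisms $j$ of the tangent spaces such that $j^2=-1$ and $(X,jX)$ is positively oriented for $X\neq0$. A conformal structure is then a section $j$, and a connection preserves it exactly when $j$ is parallel.

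Use $\nabla$ to write the velocity of a curve $j(t)$ in $Z$, lying over $\gamma(t)$ in $M$, as the pair $(X,A)=(\dot\gamma,\nabla_tj)$. Differentiating $j^2=-1$ gives $Aj=-jA$, and $T_jZ$ consists of all pairs with this property. By definition \cite{DV,OR} (see also \cite[\S4]{BR}),
\[
\J(X,A)=(jX,jA).
\]
As in \cite{M1}, a surface in $Z$ is a \emph{holomorphic curve} if its tangent planes are $\J$-invariant. The tangent vectors to a section $j$ are the pairs $(X,\nabla_Xj)$. So the section is a holomorphic curve if and only if
\begin{equation}\label{eq:hol}
\nabla_{jX}j=j\,\nabla_Xj\qquad\text{for all }X.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substituting \eqref{eq:proj} in $(\nabla^\eps_Xj)Y=\nabla^\eps_X(jY)-j\nabla^\eps_XY$ gives
\begin{equation}\label{eq:key}
(\nabla^\eps_Xj)Y=(\nabla_Xj)Y+\eps(jY)\,X-\eps(Y)\,jX.
\end{equation}
The last two terms are complex linear in $X$ with respect to $j$. Hence $\nabla^\eps j=0$ implies \eqref{eq:hol}.

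Conversely, \eqref{eq:hol} says that $X\mapsto(\nabla_Xj)Y$ is complex linear for each $Y\in T_qM$. Since $(T_qM,j)$ is a complex line, this map is a complex scalar:
\[
(\nabla_Xj)Y=a(Y)\,X+b(Y)\,jX
\]
for unique smooth $1$-forms $a,b$ on $M$. As $\nabla_Xj$ anticommutes with $j$, we have $a(Y)=-b(jY)$. So the right side of \eqref{eq:key} vanishes identically if and only if $\eps=b$.
\end{proof}

Since $b(Y)=a(jY)$ and $\tr j=0$, the Weyl connection is $\nabla^\eps$ with
\begin{equation}\label{eq:formula}
\eps(Y)=\tfrac12\tr\bigl(X\mapsto(\nabla_Xj)\,jY\bigr).
\end{equation}
Identity \eqref{eq:key}, applied along curves, also shows that $\J$ depends only on $[\nabla]$. Indeed, passing to $\nabla^\eps$ changes the pair $(X,A)$ by adding to $A$ a term that is complex linear in $X$.

\section{Local existence}\label{sec:local}

We first write $\J$ in coordinates, in the spirit of LeBrun--Mason \cite{LM}. Let $(x,y)$ be any oriented coordinates, and let $\Gamma(X,Y)=\Gamma^k_{lm}X^lY^m\partial_k$ be given by the Christoffel symbols of $\nabla$. A point $j\in Z$ is determined by its $(-i)$-eigenline. This line is spanned by
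\[
\xi=\partial_x+p\,\partial_y,\qquad \Im p>0,
\]
so $(x,y,p)$ are coordinates on $Z$. Put $\lambda=dy-p\,dx$ and $F(x,y,p)=-\lambda(\Gamma(\xi,\xi))$. The function $F$ is a polynomial of degree at most three in $p$.

\begin{lemma}\label{lem:coord}
The $(0,1)$-vectors of $\J$ are spanned by $\partial_{\bar p}$ and $L=\partial_x+p\,\partial_y+F\partial_p$. A section $p(x,y)$ is a holomorphic curve if and only if
\begin{equation}\label{eq:burgers}
p_x+p\,p_y=F(x,y,p).
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda(\xi)=0$, we have $\lambda\circ j=i\lambda$. Let $\eta=dp+\lambda(\Gamma(\cdot,\xi))$. Differentiate $(j+i)\xi=0$ covariantly along a curve with velocity $(X,A)$ and apply $\lambda$. This gives $\lambda(A\xi)+2i\,\eta(X,A)=0$. So the independent forms $\lambda$ and $\eta$ are of type $(1,0)$. Their common kernel is spanned by $\partial_{\bar p}$ and $L$. Finally, \eqref{eq:hol} says that the differential of the section is complex linear, that is, it takes $\xi$ into this kernel. This is the equation $dp(\xi)=F$.
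\end{proof}

We solve \eqref{eq:burgers} by rescaling and iterating, as is classical for holomorphic curves \cite{NW}. Working on a torus is also a known device for the Beltrami equation \cite{Gl}. With absolutely convergent Fourier series, all the estimates become immediate.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:coord}, it suffices to solve \eqref{eq:burgers} near the origin with $\Im p>0$. With $p=i+u$ and $D=\partial_x+i\partial_y$, the equation reads
\begin{equation}\label{eq:u}
Du=\sum_{k=0}^3b_ku^k-\tfrac12\partial_y(u^2)
\end{equation}
for some smooth functions $b_k(x,y)$.

\emph{Transfer to the torus.} Rescaling the coordinates replaces $b_k(x,y)$ by $t\,b_k(tx,ty)$. Multiply these functions by a fixed cut-off that is supported in the unit disc and equals $1$ near the origin. The products tend to $0$ in $C^\infty$ as $t\to0$. Translate the origin to $o=(\pi/2,0)$ and extend the $b_k$ to functions on $\R^2/2\pi\Z^2$ that are odd under $(x,y)\mapsto(-x,-y)$. It suffices to solve \eqref{eq:u} on this torus with $|u|<1$.

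For a smooth function $h=\sum_\nu\hat h(\nu)e_\nu$, where $\nu=(m,n)\in\Z^2$ and $e_\nu=e^{i(mx+ny)}$, set
\[
\|h\|_{s,\delta}=\sum_\nu(1+\delta|\nu|)^s\,|\hat h(\nu)|\qquad(s=0,1,2,\dots,\quad\delta\ge0).
\]
These norms satisfy $\|fh\|\le\|f\|\,\|h\|$, because the weights are submultiplicative. For $\delta>0$, the $C^s$ norm is bounded by a multiple of $\|\cdot\|_{s,\delta}$. Fix $t$ so small that $\sum_k\|b_k\|_{0,0}<1/16$. By dominated convergence, for every $s$ there is then a $\delta>0$ with $\sum_k\|b_k\|_{s,\delta}<1/16$. Let $\|\cdot\|$ denote any one of the norms so chosen.

\emph{Inverting $D$.} Define
\[
Th=\sum_{\nu\neq0}\frac{\hat h(\nu)}{im-n}\,\bigl(e_\nu-e_\nu(o)\bigr).
\]
Then $Th$ is smooth and vanishes at $o$, and $DTh=h$ if $h$ has mean zero. If $h$ is odd, it has mean zero and $Th$ is even. Since $|im-n|\ge\max(1,|n|)$ for $\nu\ne0$,
\[
\|Th\|\le2\|h\|,\qquad\|T\partial_yh\|\le2\|h\|.
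\]

\emph{Iteration.} Let $\Phi(u)$ be $T$ applied to the right side of \eqref{eq:u}. If $u$ is even, that right side is odd, so it equals $D\Phi(u)$, and $\Phi(u)$ is even. For $\|u\|,\|v\|\le1/4$ we have $\|u^k-v^k\|\le\|u-v\|$ for $k\le3$, and therefore
\begin{align*}
\|\Phi(u)\|&\le\tfrac2{16}+\|u\|^2\le\tfrac3{16},\\
\|\Phi(u)-\Phi(v)\|&\le\bigl(\tfrac2{16}+\|u+v\|\bigr)\|u-v\|\le\tfrac58\|u-v\|.
\end{align*}
So the sequence $u_0=0$, $u_{N+1}=\Phi(u_N)$ of smooth even functions is Cauchy. The sequence does not depend on $s$, so it converges in every $C^s$. Its limit is a smooth solution of \eqref{eq:u} with $|u|\le1/4$.
\end{proof}

\begin{remark}[Integrability]
We have not used the integrability of $\J$. It follows from $[L,\partial_{\bar p}]=0$ and the Newlander--Nirenberg theorem, but the iteration also gives holomorphic coordinates directly.

By a linear change of $(x,y)$, assume that the given point of $Z$ has $p=i$. For $c\in\C$ with $|c|<1/16$, iterate $c+\Phi$ in place of $\Phi$. The iterates have norm at most $1/4$, are polynomials in $c$, and converge in every $C^s$ uniformly in $c$. This gives a smooth family of solutions $p=i+u(x,y;c)$, holomorphic in $c$, with $u(o;c)=c$.

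The map $\rho\mapsto1-T\partial_y(u\rho)$ has Lipschitz constant at most $1/2$. Iterating it likewise gives a smooth $\rho(x,y;c)$, holomorphic in $c$, with $\rho(o;c)=1$ and $\rho_x+(p\rho)_y=0$. So $\rho\,(dy-p\,dx)$ is closed for each $c$. Let $w(x,y;c)$ be its primitive on $\R^2$ that vanishes at $o$.

Near the given point, $(x,y,c)$ are coordinates on $Z$. By Lemma~\ref{lem:coord}, the $(0,1)$-vectors are spanned in these coordinates by $\partial_{\bar c}$ and $\partial_x+p\,\partial_y$. Both annihilate $c$ and $w$, and $dw=dy-i\,dx$ at the given point. Thus $(c,w)$ is a holomorphic chart.
\end{remark}

\section{The sphere}\label{sec:sphere}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Let $S^2\subset\R^3$ be the unit sphere. For $j\in Z_q$ with $(-i)$-eigenvector $\xi\in\C^3$, put $\Psi(j)=[q\times\xi]$. This is a diffeomorphism $Z\to\CP^2\setminus\RP^2$: from $[\zeta]$ we recover $q$ as the direction of $\Re\zeta\times\Im\zeta$, and $\xi$ as $\zeta\times q$. It takes the fibres over $q$ and $-q$ to the two components of $\ell_q\setminus\RP^2$, where $\ell_q$ is the line $\zeta\cdot q=0$.

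In the chart $q=(1,x,y)/|(1,x,y)|$ the great circles are straight lines, so $F=0$. Here $\Psi=[xp-y:-p:1]$, and the entries are annihilated by $L$ and $\partial_{\bar p}$. Rotations of this chart cover $S^2$, so $\Psi$ is biholomorphic.

The image of a holomorphic section is a compact complex curve in $\CP^2$ without real points. It is algebraic by Chow's theorem, which says that closed complex submanifolds of projective space are algebraic. It meets $\ell_q$ transversally in exactly two points, the values of the section at $\pm q$. So it is a smooth conic.

Conversely, a smooth conic without real points meets each $\ell_q$ in two non-real points, counted with multiplicity. Let $n(q)$ be the number of them that lie over $q$. By continuity of roots, $n$ is locally constant, hence constant. As $n(q)+n(-q)=2$, we get $n=1$. The point over $q$ is a simple root, so it depends smoothly on $q$. Thus the conic is the image of a holomorphic section.

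By Theorem~\ref{thm:main}, it remains to see that a connection on $S^2$ preserves at most one conformal structure. Two distinct parallel conformal structures $[g]$ and $[g']$ would differ at every point. The directions maximising $g'/g$ would then form a continuous line field on $S^2$, which is impossible.
\end{proof}

\appendix
\section{Comparison with the description by Cartan's connection}

This appendix only matches conventions; nothing above depends on it. In \cite{M1}, the $(1,0)$-forms on $Z$ are described as the forms whose pullbacks to Cartan's bundle are combinations of
\[
\alpha_1=\theta^1_0+i\theta^2_0,\qquad
\alpha_2=(\theta^1_2+\theta^2_1)+i(\theta^2_2-\theta^1_1),
\]
where $\theta$ is the Cartan connection. In the standard construction of $\theta$ (see \cite[\S2.1]{M2}), a representative $\nabla$ embeds the bundle of oriented frames $e:\R^2\to T_qM$ in Cartan's bundle. On this subbundle, $\theta^k_0=\omega^k$ and $\theta^k_l=\phi^k_l-\frac13\delta^k_l\tr\phi$ for $k,l=1,2$, where $\omega$ is the tautological form and $\phi$ is the connection form of $\nabla$.

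Identify $\R^2$ with $\C$ and let $j_0$ be multiplication by $i$. The projection to $Z$ is $e\mapsto j=ej_0e^{-1}$. If a curve of frames projects to a curve with velocity $(X,A)$, then $e^{-1}X=\omega(\dot e)$ and $e^{-1}Ae=[\phi(\dot e),j_0]$. The first column of $[\phi,j_0]$ is $(\phi^1_2+\phi^2_1,\ \phi^2_2-\phi^1_1)$. Hence
\[
\alpha_1(\dot e)=e^{-1}X,\qquad\alpha_2(\dot e)=e^{-1}Ae(1).
\]
The right sides are complex linear coordinates on $(T_jZ,\J)$. So the two descriptions give the same $(1,0)$-forms.

\end{document}
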